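\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{\bf\boldmath
A short proof of the $BC_n$ elliptic summation formula\\
via cancellation of poles in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Warnaar's elliptic summation formula of type $BC_n$ is proved by checking that, for $t=q^k$,
the ratio of its two sides is an elliptic function of one parameter without poles.
No auxiliary summation, recurrence relation or addition formula for theta functions is needed.
\end{abstract}

\section{Introduction}
\label{intro}
The subject of this paper is the following $BC_n$ summation formula.
Let $n\ge1$ and $N\ge0$ be integers, let $a_1\cdots a_6\,t^{2n-2}=q$ and
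$a_1a_6\,t^{n-1}=q^{-N}$, and put $\xi_i=a_1t^{n-i}$. Then
\begin{equation}\label{BCn-sum}
\begin{split}
&\sum_{N\ge\nu_1\ge\cdots\ge\nu_n\ge0}\Bigg[
\prod_{i=1}^{n}\Bigg((qt^{2(i-1)})^{\nu_i}
\frac{\theta(q^{2\nu_i}\xi_i^2)}{\theta(\xi_i^2)}
\prod_{m=1}^{6}\frac{(a_m\xi_i)_{\nu_i}}{(q\xi_i/a_m)_{\nu_i}}\Bigg)\\
&\qquad\times\prod_{1\le i<j\le n}
\frac{\theta(q^{\nu_i-\nu_j}\xi_i/\xi_j)\,\theta(q^{\nu_i+\nu_j}\xi_i\xi_j)}
{\theta(\xi_i/\xi_j)\,\theta(\xi_i\xi_j)}\,
\frac{(t\xi_i/\xi_j)_{\nu_i-\nu_j}(t\xi_i\xi_j)_{\nu_i+\nu_j}}
{(qt^{-1}\xi_i/\xi_j)_{\nu_i-\nu_j}(qt^{-1}\xi_i\xi_j)_{\nu_i+\nu_j}}\Bigg]\\[4pt]
&\quad=\prod_{i=1}^{n}
\frac{(qa_1^2t^{n+i-2})_N\prod_{2\le m<m'\le4}(qa_m^{-1}a_{m'}^{-1}t^{1-i})_N}
{(qa_1^{-1}a_2^{-1}a_3^{-1}a_4^{-1}t^{2-n-i})_N\prod_{m=2}^{4}(qa_m^{-1}a_1t^{i-1})_N},
\end{split}
\end{equation}
where
\begin{equation*}
\theta(u)=\prod_{h=0}^{\infty}(1-p^hu)(1-p^{h+1}/u),\qquad
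(u)_r=\theta(u)\theta(qu)\cdots\theta(q^{r-1}u).
\end{equation*}
Here $|p|<1$, and $q,t,a_1,\ldots,a_6\in\mathbb{C}^*$ are subject only to the two
conditions above and to the nonvanishing of the denominators.
\par
Warnaar \cite{W2002} conjectured \eqref{BCn-sum} as an extension of the case $n=1$, which is
due to Frenkel and Turaev \cite{FT1997}. Van Diejen and Spiridonov \cite{vDS2000} settled the
case $p=0$. The first complete proof, by Rosengren \cite{Ro2001}, is an induction on $N$.
Each step uses twice another multiple summation, which Warnaar had obtained from a
determinant evaluation. Rains \cite{Ra2006} and Coskun--Gustafson \cite{CG2006} derived the
formula from their theories of interpolation functions, and it also follows by residue calculus
from the elliptic Selberg integral \cite{vDS2000,Ra2010}. Ito and Noumi \cite{IN2017}
constructed an interpolation basis of $BC_n$-invariant theta functions, and deduced a
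recurrence in $N$ from two-term relations among the Jackson integrals of its members.
(For $t=q$ there are determinantal proofs; see \cite{Sc2007,Ro2020}.)
\par
Our aim is to prove \eqref{BCn-sum} without any of these tools. We regard the ratio of the
two sides as an elliptic function of $a_1$ and show that it has no poles. The obstacle to doing
this directly is that single terms may have poles of high order. It disappears when $t=q^k$,
and this case suffices. The left-hand side is then, up to an explicit factor, a linear
combination of products of one-dimensional sums. The terms of these sums have only simple
poles at the points in question, and these cancel in pairs. We never need the values of the
one-dimensional sums, or the coefficients of the linear combination. The proof uses no
induction on $n$ or $N$, and it assumes neither the Frenkel--Turaev sum nor the three-term
relation for $\theta$.
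\par
In Section \ref{Sect.2} we pass to $t=q^k$ and write the left-hand side as a sum over a cube.
The cancellation of poles is proved in Section \ref{Sect.3}, and Liouville's theorem
finishes the proof in Section \ref{Sect.4}.
\par
The ingredients have precedents. Selberg \cite{Se1944} evaluated his integral by making the
exponent an integer, expanding the integrand into products of functions of one variable, and
continuing analytically at the end. Our proof may be read as a discrete elliptic counterpart of
his. Sums over a grid to which only points with well separated coordinates contribute are the
basis of the approach to constant term identities of K\'arolyi--Nagy--Petrov--Volkov
\cite{KNPV2015}. For $k=1$, Proposition \ref{prop:cube} gives essentially the form of the sum
used in \cite{Sc2007,Ro2020}. Pairing residues and then applying Liouville's theorem is a
standard method; see \cite{BDKK2023} for an application to multiple sums of type $A$.
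What appears to be new is the observation that together these devices prove \eqref{BCn-sum}.

\section{Reduction to a sum over a cube}
\label{Sect.2}
We use only the following facts about $\theta$. For $p\ne0$ it is holomorphic on
$\mathbb{C}^*$, its zeros are simple and form the set $p^{\mathbb{Z}}$, and
\begin{equation}\label{eq:theta}
\theta(pu)=\theta(1/u)=-u^{-1}\theta(u).
\end{equation}
In particular, $\theta(p/u)=\theta(u)$ and $\theta(p^2u)=p^{-1}u^{-2}\theta(u)$.
\par
Put $G=p^{\mathbb{Z}}q^{\mathbb{Z}}$. It is enough to prove \eqref{BCn-sum} when $p\ne0$,
$|q|=1$, $q$ is not a root of unity, $t=q^k$ for some integer $k\ge1$, and
\begin{equation}\label{eq:generic}
a_ma_{m'}\notin G\qquad(2\le m\le m'\le5).
\end{equation}
Indeed, eliminate $a_5,a_6$ and multiply the difference of the two sides by all the
denominators. The result is holomorphic for $|p|<1$ and
$(q,t,a_1,\ldots,a_4)\in(\mathbb{C}^*)^6$. Suppose that it vanishes in the cases just listed.
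Continuity removes the conditions \eqref{eq:generic} and $p\ne0$. The points $q^k$ accumulate
on the unit circle, so the function vanishes for all $t$. The admissible values of $q$ also
accumulate, so it vanishes for all $q$.
\par
We make these assumptions from now on. Note that $\theta(p^sq^c)=0$, for $s,c\in\mathbb{Z}$,
only if $c=0$. We fix $a_2,\ldots,a_5$, whose product is $q^{N+1}t^{1-n}$, and let $x=a_1$ vary.
With
\begin{equation*}
\delta_i=k(n-i),\qquad d=2k(n-1),\qquad M=N+k(n-1),
\end{equation*}
we have $\xi_i=q^{\delta_i}x$, $a_6=q^{-M}/x$ and $a_1\cdots a_6=q^{1-d}$.
Let $J(x)$ and $R(x)$ be the left-hand and the right-hand side of \eqref{BCn-sum}.
For $0\le l\le M$ define
\begin{equation}\label{eq:w}
\begin{split}
w_l(x)&=q^{(d+1)l}\,\frac{\theta(q^{2l}x^2)}{(x^2)_{M+1}}
\prod_{m=1}^{6}\frac{(a_mx)_l}{(qx/a_m)_l}\\
&=q^{(d+1)l}\,\frac{(q^{-M})_l}{(q)_l}\prod_{m=2}^{5}\frac{(a_mx)_l}{(qx/a_m)_l}
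\prod_{\substack{0\le j\le M\\ j\ne l}}\frac{1}{\theta(q^{l+j}x^2)},
\end{split}
\end{equation}
and set
\begin{equation*}
D(u)=(u)_k(1/u)_k,\qquad
\Delta(z)=\prod_{1\le i<j\le n}D(z_i/z_j)D(z_iz_j),\qquad
T(x)=\Delta(\xi)\prod_{i=1}^{n}w_{\delta_i}(x).
\end{equation*}
The function $\Delta$ is invariant under permutations and inversions of $z_1,\ldots,z_n$.
For $c\in\mathbb{Z}$, we have $D(q^c)=0$ exactly when $|c|<k$. In particular $T$ is not
identically zero.
\begin{prop}\label{prop:cube}
We have
\begin{equation}\label{eq:cube}
n!\,T(x)J(x)=\sum_{l_1,\ldots,l_n=0}^{M}\Delta(q^{l_1}x,\ldots,q^{l_n}x)\prod_{i=1}^{n}w_{l_i}(x).
\end{equation}
\end{prop}
{\bf Proof.}
The summand is symmetric in $l_1,\ldots,l_n$ and vanishes unless $|l_i-l_j|\ge k$ for all
$i\ne j$. The sum is therefore $n!$ times the sum over $l_i=\delta_i+\nu_i$ with
$N\ge\nu_1\ge\cdots\ge\nu_n\ge0$. Divide such a term by $T(x)$, and use
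\begin{equation}\label{eq:ratios}
\frac{w_{l+r}(x)}{w_l(x)}=q^{(d+1)r}\,\frac{\theta(q^{2r}u^2)}{\theta(u^2)}
\prod_{m=1}^{6}\frac{(a_mu)_r}{(qu/a_m)_r}\qquad(u=q^lx)
\end{equation}
together with the following consequence of \eqref{eq:theta}:
\begin{equation*}
\frac{D(q^ry)}{D(y)}=t^{-r}\,\frac{\theta(q^ry)}{\theta(y)}\,\frac{(ty)_r}{(qt^{-1}y)_r}.
\end{equation*}
The theta factors obtained are those of the summand of \eqref{BCn-sum}. The remaining monomial is
$\prod_i(q^{d+1}t^{-2(n-i)})^{\nu_i}=\prod_i(qt^{2(i-1)})^{\nu_i}$, as required.
\hfill$\square$

\section{Cancellation of poles}
\label{Sect.3}
In this section $x_0$ is a point with
\begin{equation}\label{eq:x0}
x_0^2=p^sq^{-c},\qquad s\in\{0,1\},\quad c\in\mathbb{Z}.
\end{equation}
For $2\le m\le5$ we have $a_m^2\notin G$, so no factor $\theta(q^ha_m^{\pm1}x)$ with
$h\in\mathbb{Z}$ vanishes at $x_0$.
Let $H$ be the space of holomorphic functions $f$ on $\mathbb{C}^*$ such that
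\begin{equation*}
f(1/z)=f(z),\qquad f(pz)=(pz^2)^{-d}f(z).
\end{equation*}
It has finite dimension, since the Laurent coefficients of $f$ satisfy $f_{h+2d}=p^{h+d}f_h$.
\begin{lem}\label{lem:key}
For every $f\in H$, the sum $\langle f\rangle=\sum_{l=0}^{M}w_l(x)f(q^lx)$ is holomorphic at $x=x_0$.
\end{lem}
{\bf Proof.}
By \eqref{eq:w}, $w_l$ is holomorphic at $x_0$ unless $l+j=c$ for some $j\ne l$ in
$\{0,\ldots,M\}$, in which case it has a simple pole. So the singular weights come in pairs
$l<j$ with $l+j=c$. For such a pair put $r=j-l$, $u=q^lx_0$ and $v=q^jx_0$, so that
\begin{equation*}
uv=p^s,\qquad u^2=p^sq^{-r},\qquad v^2=p^sq^{r}.
\end{equation*}
No denominator on the right of \eqref{eq:ratios} vanishes at $x_0$; those for $m=1$ and $m=6$ are
$(q^{l+1})_r$ and $(p^sq^{M+1-j})_r$. Thus $w_j/w_l$ is holomorphic at $x_0$, with value
\begin{equation*}
\rho=q^{(d+1)r}\,\frac{\theta(v^2)}{\theta(u^2)}\,P,\qquad
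P=\prod_{m=1}^{6}\prod_{h=0}^{r-1}\frac{\theta(q^ha_mu)}{\theta\big(p^s/(q^ha_mu)\big)},
\end{equation*}
where the factors of $(qu/a_m)_r$ have been written in reverse order.
The two poles cancel if $\rho f(v)=-f(u)$, and this follows from \eqref{eq:theta}.
Namely, if $s=1$, then
\begin{equation*}
\frac{\theta(v^2)}{\theta(u^2)}=-q^{-r},\qquad P=1,\qquad f(v)=f(p/u)=q^{-dr}f(u).
\end{equation*}
If $s=0$, then
\begin{equation*}
\frac{\theta(v^2)}{\theta(u^2)}=-q^{r},\qquad
P=(a_1\cdots a_6)^r\,u^{6r}q^{3r(r-1)}=q^{-(d+2)r},\qquad f(v)=f(u).
\end{equation*}
In both cases $\rho f(v)=-f(u)$.
\hfill$\square$
\begin{cor}\label{cor:TJ}
The function $T(x)J(x)$ is holomorphic at $x=x_0$.
\end{cor}
{\bf Proof.}
As a function of any one variable $z_i$, $\Delta(z)$ is a constant times a product of $d$ factors
of the form $\theta(bz_i)\theta(b/z_i)$, and so belongs to $H$. Since $H$ has finite dimension,
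expanding in a basis of $H$ in one variable after another writes $\Delta(z)$ as a finite sum of
products $g_1(z_1)\cdots g_n(z_n)$ with $g_i\in H$. The right-hand side of \eqref{eq:cube} is the
corresponding sum of the products $\langle g_1\rangle\cdots\langle g_n\rangle$, and
Lemma \ref{lem:key} applies to each factor.
\hfill$\square$

\section{Proof of the summation formula}
\label{Sect.4}
The first factor in the denominator of $R(x)$ is $(q^{-N}t^{1-i}a_5/x)_N$. By \eqref{eq:theta}
it is a nonzero constant times $x^{-N}(qt^{i-1}x/a_5)_N$. Replacing $i$ by $n+1-i$, we get
\begin{equation}\label{eq:R}
R(x)=C\prod_{i=1}^{n}\frac{x^N(q\xi_1\xi_i)_N}{\prod_{m=2}^{5}(q\xi_i/a_m)_N},
\end{equation}
where $C$ is independent of $x$, and $C\ne0$ by \eqref{eq:generic}.
\begin{lem}\label{lem:elliptic}
We have $J(px)=J(x)$ and $R(px)=R(x)$.
\end{lem}
{\bf Proof.}
We apply \eqref{eq:theta}, remembering that $a_1=x$ and $a_6=q^{-M}/x$. Under $x\mapsto px$, the
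$i$th factor in the first line of \eqref{BCn-sum} is multiplied by
\begin{equation*}
q^{-4\nu_i}\Big(\frac{q}{a_1a_6}\Big)^{2\nu_i}\prod_{m=2}^{5}\Big(\frac{q}{a_m^2}\Big)^{\nu_i}
=t^{4(n-1)\nu_i},
\end{equation*}
and the factor $(i,j)$ in the second line by $t^{-4(\nu_i+\nu_j)}$. Hence every term of $J$ is
unchanged. In \eqref{eq:R}, the factor
$x\,\theta(q^h\xi_1\xi_i)/\prod_{m=2}^{5}\theta(q^h\xi_i/a_m)$ is multiplied by
$q^{2h-N-1}t^{n+1-2i}$. The product of these numbers over $1\le h\le N$ and $1\le i\le n$ is $1$.
\hfill$\square$
\begin{lem}\label{lem:holomorphic}
The function $J(x)/R(x)$ is holomorphic on $\mathbb{C}^*$.
\end{lem}
{\bf Proof.}
By \eqref{eq:R}, division by $R$ removes the denominators $(q\xi_i/a_m)_{\nu_i}$ $(2\le m\le5)$
from each term of $J$. Apart from nonzero constants and powers of $x$, all remaining denominators
have the form $\theta(q^hx^2)$. So a pole $x_0$ of $J/R$ must satisfy $x_0^2\in G$, and by
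Lemma \ref{lem:elliptic} we may assume \eqref{eq:x0}. In view of Corollary \ref{cor:TJ}, it
remains to show that $TR$ is holomorphic and nonzero at $x_0$.
\par
The function $D(u)$ is a nonzero monomial times $(u)_k(qt^{-1}u)_k$. Hence, by \eqref{eq:w} and
\eqref{eq:R}, $TR$ equals
\begin{equation}\label{eq:TR}
\prod_{1\le i<j\le n}(\xi_i\xi_j)_k(qt^{-1}\xi_i\xi_j)_k\,
\prod_{i=1}^{n}\frac{(q\xi_1\xi_i)_N}{\prod_{0\le l\le M,\ l\ne\delta_i}\theta(q^lx\xi_i)}
\end{equation}
up to a factor which is holomorphic and nonzero at $x_0$. Splitting the range of $l$ into
$l<\delta_i$, $\delta_i<l\le\delta_1$ and $l>\delta_1$ gives
\begin{equation*}
\prod_{\substack{0\le l\le M\\ l\ne\delta_i}}\theta(q^lx\xi_i)
=\prod_{j>i}(\xi_i\xi_j)_k\cdot\prod_{j<i}(qt^{-1}\xi_i\xi_j)_k\cdot(q\xi_1\xi_i)_N.
\end{equation*}
Taking the product over $i$, we see that \eqref{eq:TR} equals $1$.
\hfill$\square$
\par\medskip
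By these two lemmas and Liouville's theorem, $J/R$ is constant. We evaluate it at
$x=t^{1-n}/a_2$, where no denominator in \eqref{BCn-sum} vanishes, by \eqref{eq:generic}.
Since $a_2\xi_1=1$, the factor $(a_2\xi_1)_{\nu_1}$ kills every term except $\nu=0$, so $J=1$.
On the right-hand side of \eqref{BCn-sum}, the $i$th numerator and denominator become
\begin{gather*}
(qt^{i-1}x/a_2)_N\,(qt^{n-i}x/a_3)_N\,(qt^{n-i}x/a_4)_N\,(qa_3^{-1}a_4^{-1}t^{1-i})_N,\\
(qt^{i-1}x/a_2)_N\,(qt^{i-1}x/a_3)_N\,(qt^{i-1}x/a_4)_N\,(qa_3^{-1}a_4^{-1}t^{1-i})_N,
\end{gather*}
respectively. Their products over $i$ agree, so $R=1$ as well. Therefore $J(x)=R(x)$ identically.
By the reduction in Section \ref{Sect.2}, this proves \eqref{BCn-sum} for all values of the parameters.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BDKK2023}
N.~Belousov, S.~Derkachov, S.~Kharchev and S.~Khoroshkin,
Hypergeometric identities related to Ruijsenaars systems. arXiv:2303.07350.

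\bibitem{CG2006}
H.~Coskun and R.~A.~Gustafson,
Well-poised Macdonald functions $W_\lambda$ and Jackson coefficients $\omega_\lambda$ on $BC_n$;
in {\em Jack, Hall--Littlewood and Macdonald polynomials}, pp.~127--155,
Contemp. Math. {\bf 417}, Amer. Math. Soc., 2006.

\bibitem{vDS2000}
J.~F.~van Diejen and V.~P.~Spiridonov,
An elliptic Macdonald--Morris conjecture and multiple modular hypergeometric sums.
Math. Res. Lett. {\bf 7} (2000), 729--746.

\bibitem{FT1997}
I.~B.~Frenkel and V.~G.~Turaev,
Elliptic solutions of the Yang--Baxter equation and modular hypergeometric functions;
in {\em The Arnold--Gelfand mathematical seminars}, pp.~171--204, Birkh\"auser, 1997.

\bibitem{IN2017}
M.~Ito and M.~Noumi,
Derivation of a $BC_n$ elliptic summation formula via the fundamental invariants.
Constr. Approx. {\bf 45} (2017), 33--46.

\bibitem{KNPV2015}
G.~K\'arolyi, Z.~L.~Nagy, F.~V.~Petrov and V.~Volkov,
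A new approach to constant term identities and Selberg-type integrals.
Adv. Math. {\bf 277} (2015), 252--282.

\bibitem{Ra2006}
E.~M.~Rains, $BC_n$-symmetric abelian functions. Duke Math. J. {\bf 135} (2006), 99--180.

\bibitem{Ra2010}
E.~M.~Rains, Transformations of elliptic hypergeometric integrals.
Ann. of Math. {\bf 171} (2010), 169--243.

\bibitem{Ro2001}
H.~Rosengren,
A proof of a multivariable elliptic summation formula conjectured by Warnaar;
in {\em $q$-series with applications to combinatorics, number theory, and physics}, pp.~193--202,
Contemp. Math. {\bf 291}, Amer. Math. Soc., 2001.

\bibitem{Ro2020}
H.~Rosengren, Determinantal elliptic Selberg integrals.
S\'em. Lothar. Combin. {\bf 81} (2020), Art.~B81g.

\bibitem{Sc2007}
M.~Schlosser, Elliptic enumeration of nonintersecting lattice paths.
J. Combin. Theory Ser. A {\bf 114} (2007), 505--521.

\bibitem{Se1944}
A.~Selberg, Bemerkninger om et multipelt integral. Norsk Mat. Tidsskr. {\bf 26} (1944), 71--78.

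\bibitem{W2002}
S.~O.~Warnaar, Summation and transformation formulas for elliptic hypergeometric series.
Constr. Approx. {\bf 18} (2002), 479--502.

\end{thebibliography}
\end{document}
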